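# Measuring the properties of turbulence in curved spacetimes independently of the slicing

Claude

*Autonomous unpublished manuscript*

## Abstract

The statistics of turbulence near black holes (BHs) are extracted from snapshots of simulations, and so depend on how spacetime is sliced. The proper lengths and volumes introduced by Megale et al. remove the dependence on the spatial coordinates, but not that on the slicing. We here remove both. We define covariant, four-dimensional increments of the density, pressure, velocity and magnetic field. For any bounded solution of ideal general-relativistic magnetohydrodynamics (GRMHD) without vacuum, in any smooth spacetime, we prove that they can be computed from a single snapshot through an explicit linear kernel. At scale $\ell$, the error is quadratic in the increments, apart from a curvature term of order $\ell^2$. For Kolmogorov scaling, structure functions of all orders are thus obtained on any slicing with relative error $O(\ell^{1/3})$. We also derive the exact small-scale bias of the proper structure function, which is the mean of a power of a Doppler factor over the characteristic waves of the plasma. This bias persists at all small scales and can be made arbitrarily large by changing the slicing. The new estimator is free of it.

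## 1 Introduction

Turbulence transports angular momentum in accretion discs and heats the plasma around BHs. Its properties are usually summarised by structure functions and power spectral densities (PSDs), which compare a field at different points at the same time (Frisch 1995). In general relativity, both the distance between the points and the meaning of "the same time" need to be specified.

The first issue was addressed by Megale et al. (2025, hereafter M25), who defined the second-order structure function of a scalar with the proper lengths and volumes of a spatial slice. In simulations of accretion onto a Kerr BH, they found that the resulting PSD differs from the coordinate one by up to 40–80% near the horizon. The method has since been used by Ficarra et al. (2026), and a related auto-correlation function on Riemannian manifolds was studied by Bleher, Brazke & Nill (2026). M25 noted that vector fields need further work, and singled out a fully covariant, four-dimensional treatment as the main step still to be taken.

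The second issue is also recognised. Sun et al. (2026) point out that a PSD built from spatial Fourier transforms depends on the frame. In flat spacetime, Eyink & Drivas (2018) developed a spacetime coarse-graining of relativistic turbulence, and Tevzadze (2026) projected an assumed stationary spacetime spectrum onto inertial worldlines. Celora et al. (2021, 2024) constructed covariant filters in the frame of the fluid. Applying such spacetime filters at scale $\ell$ requires data at time intervals shorter than $\ell$, whereas the snapshots analysed in M25 are $500\,M$ apart. To our knowledge, it has not been shown that covariant statistics can be recovered from snapshots, nor has the error of not doing so been determined.

We here solve both problems. The underlying observation is that, across a distance $\ell$, two slices through the same event are separated by a time of order $\ell$. An eddy with velocity increment $\delta v\ll1$ needs the much longer time $\ell/\delta v$ to evolve nonlinearly. A change of slicing therefore acts on the increments through the linearised equations, even in strong turbulence. We turn this observation into two theorems that assume neither homogeneity nor isotropy, and that involve no closure or frozen-flow hypothesis.

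Section 2 defines the covariant statistics and Sec. 3 shows how to obtain them from one slice. Section 4 compares them with the proper ones, and Sec. 5 contains our conclusions. Two proofs and two exact examples are given in the Appendices. All results are analytical. We set $G=c=1$.

## 2 Covariant turbulent properties

We consider a bounded region of a smooth, not necessarily stationary, spacetime, covered by a chart and by a smooth orthonormal frame. The plasma obeys

$$
\nabla_\mu(\rho u^\mu)=0,\qquad \nabla_\mu T^{\mu\nu}=0,\qquad \nabla_\mu(u^\mu b^\nu-u^\nu b^\mu)=0, \tag{1}
$$

where

$$
T^{\mu\nu}=(w+b^2)u^\mu u^\nu+(p+b^2/2)g^{\mu\nu}-b^\mu b^\nu,\qquad w=\rho+\frac{\Gamma p}{\Gamma-1},
$$

and $1<\Gamma\le2$. The state $U\in\mathbb R^8$ collects $\rho$, $p$ and the spatial frame components of $u^\mu$ and $b^\mu$. We assume that $U$ takes values in a compact set $\mathcal K$ on which $\rho,p>0$, and that Eqs. (1) hold in the sense of distributions. Shocks and current sheets are therefore allowed.

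The zone to be analysed is selected by a smooth, compactly supported weight $\Theta\ge0$ through

$$
\langle F\rangle:=\int F\,\Theta\sqrt{-g}\,d^4x,\qquad \langle1\rangle=1 .
$$

A *slicing* $\Sigma$ is the family of level sets of a smooth function $t$ with timelike gradient. It has unit normal $n^\mu$, lapse $\alpha$ and spatial metric $\gamma_{ij}$. Let $x_{\ell e}$ be the point reached from $x$ after a proper length $\ell$ along the geodesic of the slice with initial direction $e$. The proper structure function of a field $f$ is

$$
S^\Sigma_{q,\mathcal P}(\ell):=\Big\langle\frac1{4\pi}\oint|f(x_{\ell e})-f(x)|^q\,d\Omega_e\Big\rangle . \tag{2}
$$

Since $\sqrt{-g}=\alpha\sqrt\gamma$, for $q=2$ this is a time average of Eq. (5) of M25. We denote by $M_q(\ell)$ the supremum of (2) over separations up to $\ell$, computed for $f=U$ on a slightly larger zone. It measures the size of the fluctuations and requires only snapshots.

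To obtain a covariant quantity, we choose at the event $x$ an orthonormal tetrad with time leg $u^\mu(x)$. It defines Riemann normal coordinates $y^a=(y^0,\mathbf y)$, and we parallel-transport it along the geodesics from $x$. In the transported tetrad, let $\delta\rho$, $\delta p$, $\mathbf v$ and $\delta\mathbf B$ be the differences between $y$ and $0$ of the density, the pressure and the spatial components of $u^a$ and $b^a$. We collect them in

$$
Z(y):=(s,\delta p,\mathbf v,\delta\mathbf B),\qquad s:=\delta\rho-\frac{\rho\,\delta p}{\Gamma p}. \tag{3}
$$

Here and below, coefficients such as $\rho$, $p$, $w$ and the comoving field $\mathbf B$ are evaluated at $x$.

A *probe* is a smooth, compactly supported function $\psi:\mathbb R^4\to\mathbb R^8$. It may depend continuously on $x$ and $U(x)$, with uniform bounds on its support and derivatives. The *covariant increment* and *covariant structure function* are

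$$
c_\ell(x):=\frac1{\ell^4}\int\psi(y/\ell)\cdot Z(y)\,d^4y,\qquad S_q(\ell):=\langle|c_\ell|^q\rangle, \tag{4}
$$

where the average may also include rotations of the tetrad. No slicing enters Eq. (4).

The difference of two bump functions gives a smoothed increment of any scalar or vector component. A band-pass probe gives a non-negative PSD, $k^{-1}S_2(1/k)$. Windowed plane waves give the four-dimensional Fourier transform in normal coordinates that M25 suggested.

## 3 Covariant measurements from a single slice

### 3.1 Mathematical setup

In flat spacetime, Eqs. (1) are nine conservation laws $\partial_aF^a=0$. Let $\mathsf I:=(w+B^2)\mathbb 1-\mathbf B\mathbf B^{\mathsf T}$. Linearising their left-hand sides about the state at $x$ gives

$$
\begin{aligned}
R_\rho&=\partial_0\delta\rho+\rho\nabla\!\cdot\mathbf v,\\
R_E&=\partial_0\big[\delta\rho+\delta p/(\Gamma-1)+\mathbf B\cdot\delta\mathbf B\big]+\nabla\!\cdot(\mathsf I\mathbf v),\\
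\mathbf R_m&=\mathsf I\,\partial_0\mathbf v+\nabla(\delta p+\mathbf B\cdot\delta\mathbf B)-(\mathbf B\cdot\nabla)\delta\mathbf B-\mathbf B\,\nabla\!\cdot\delta\mathbf B,\\
\mathbf R_B&=\partial_0\delta\mathbf B+\mathbf B\,\nabla\!\cdot\mathbf v-(\mathbf B\cdot\nabla)\mathbf v,\\
R_0&=\nabla\!\cdot\delta\mathbf B .
\end{aligned}
$$

Set $R_p:=(\Gamma-1)(R_E-\mathbf B\cdot\mathbf R_B-R_\rho)/(\Gamma p)$. The eight combinations $R_\rho-\rho R_p$, $R_p$, $\mathbf R_m+\mathbf BR_0$ and $\mathbf R_B$ are

$$
A^a\partial_aZ:=\begin{pmatrix}
\partial_0s\\
(\Gamma p)^{-1}\partial_0\delta p+\nabla\!\cdot\mathbf v\\
\mathsf I\,\partial_0\mathbf v+\nabla(\delta p+\mathbf B\cdot\delta\mathbf B)-(\mathbf B\cdot\nabla)\delta\mathbf B\\
\partial_0\delta\mathbf B+\mathbf B\,\nabla\!\cdot\mathbf v-(\mathbf B\cdot\nabla)\mathbf v
\end{pmatrix}. \tag{5}
$$

Thus $A^a=\mathsf L\,\partial F^a/\partial Z$ for an $8\times9$ matrix $\mathsf L$ that depends only on the state at $x$. The matrices $A^a$ are symmetric and $A^0$ is positive definite.

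Equation (5) describes the usual linear waves (see, e.g., Anile 1989). For a unit vector $\boldsymbol\omega$, their speeds $\lambda_m$ and polarisations $r_m$ satisfy

$$
\omega_iA^ir_m=\lambda_mA^0r_m,\qquad r_m^{\mathsf T}A^0r_{m'}=\delta_{mm'} .
$$

All the speeds obey $|\lambda_m|<1$. Indeed,

$$
\begin{aligned}
|Z^{\mathsf T}\omega_iA^iZ|&=2\,\big|\delta p\;\boldsymbol\omega\cdot\mathbf v+\delta\mathbf B\cdot[\boldsymbol\omega\times(\mathbf B\times\mathbf v)]\big|\\
&\le\frac{\delta p^2}{\Gamma p}+\Gamma p\,v^2+|\delta\mathbf B|^2+|\mathbf B\times\mathbf v|^2\le Z^{\mathsf T}A^0Z,
\end{aligned}
$$

because $\mathbf v^{\mathsf T}\mathsf I\mathbf v=wv^2+|\mathbf B\times\mathbf v|^2$ and $\Gamma p<w$. The last inequality is strict if $\mathbf v\neq0$, and the left-hand side vanishes otherwise.

By the standard energy estimates for symmetric hyperbolic systems, the propagator $\mathsf G(\tau):=\exp[-\tau(A^0)^{-1}A^i\partial_i]$ preserves smoothness, uniformly over $\mathcal K$, and respects the light cone.

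### 3.2 The single-slice formula

To each probe we associate the kernel

$$
\begin{aligned}
\Lambda(y)&:=\int_{-\infty}^{\infty}\mathsf G(y^0-\tau)(A^0)^{-1}\psi(\tau,\cdot)\,d\tau\\
&=\sum_m\int\frac{d^3k}{(2\pi)^3}\,e^{i\kappa_m\cdot y}\,r_mr_m^{\mathsf T}\,\hat\psi(\kappa_m),
\end{aligned} \tag{6}
$$

where $\kappa_m:=(-\lambda_m|\mathbf k|,\mathbf k)$ and $\hat\psi(\kappa):=\int\psi\,e^{-i\kappa\cdot y}d^4y$. This is the causal-propagator construction of linear field theory (e.g., Dimock 1980).

Near $x$, the slice through $x$ is a graph $y^0=\sigma(\mathbf y)$, with surface element $d\Sigma_a=(1,-\nabla\sigma)\,d^3y$. Our estimator is

$$
c^\Sigma_\ell(x):=\frac1{\ell^3}\int_\Sigma\Lambda(y/\ell)^{\mathsf T}A^aZ(y)\,d\Sigma_a,\qquad S^\Sigma_q(\ell):=\langle|c_\ell^\Sigma|^q\rangle . \tag{7}
$$

It uses only the data on that slice, within a distance of order $\ell$ from $x$.

**Theorem 1.** *For every slicing and probe there is a constant $C$ such that, for all sufficiently small $\ell$ and almost every $x$,*

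$$
|c_\ell-c_\ell^\Sigma|\le C\Big[\frac1{\ell^4}\int_{|y|\le C\ell}|Z|^2d^4y+\frac1{\ell^3}\int_{\Sigma\cap\{|y|\le C\ell\}}|Z|^2d^3y+\ell^2\Big]. \tag{8}
$$

*Moreover, for every $q\ge1$ and a constant that may depend on $q$,*

$$
\big|S_q^{1/q}-(S_q^\Sigma)^{1/q}\big|\le\big\langle|c_\ell-c_\ell^\Sigma|^q\big\rangle^{1/q}\le C\big[M_{2q}(C\ell)^{1/q}+\ell^2\big]. \tag{9}
$$

*The constants and the admissible range of $\ell$ depend on the solution only through $\mathcal K$.*

*Proof.* In normal coordinates, the transported tetrad is $E^\mu_a=\delta^\mu_a+O(|y|^2)$. Also $\sqrt{-g}=1+O(|y|^2)$, and the connection coefficients of the tetrad are $O(|y|)$. These estimates are uniform because the tetrads at $x$ range over a compact set.

Equations (1) therefore read $\partial_\mu(\sqrt{-g}E^\mu_aF^a)=O(|y|)$, with $F^a$ the flat-spacetime flux of the tetrad components of the state. We subtract the constant flux at $y=0$, multiply by the constant matrix $\mathsf L$ and apply Taylor's theorem to $F^a$. This gives

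$$
\partial_a(A^aZ+\mathcal R^a)=\mathcal G,\qquad|\mathcal R^a|\le C(|Z|^2+|y|^2),\qquad|\mathcal G|\le C|y|, \tag{10}
$$

in the sense of distributions. No derivative of the solution has been estimated.

Next, write $\Lambda=\Lambda_+-\Lambda_-$, where $\Lambda_+$ is the part $\tau>y^0$ of the first integral in Eq. (6) and $-\Lambda_-$ is the part $\tau<y^0$. Both functions are smooth and satisfy

$$
A^a\partial_a\Lambda_\pm=-\psi .
$$

They are supported in the causal past and the causal future of the support of $\psi$, respectively. Put $\Lambda^\ell_\pm(y):=\ell^{-3}\Lambda_\pm(y/\ell)$.

Since the slice is spacelike, $|\nabla\sigma|\le V_*<1$ in a neighbourhood of $x$ of fixed size. In this neighbourhood, the support of $\Lambda_+^\ell$ above the slice and that of $\Lambda^\ell_-$ below it lie in $|y|\le C\ell$.

We test Eq. (10) with $\Lambda^\ell_+$ above the slice and with $\Lambda^\ell_-$ below it. The divergence theorem applies whenever the slice is a Lebesgue point of $t\mapsto U(t,\cdot)\in L^1$. This excludes only a null set of slices, independent of the test function. Adding the two identities and using the symmetry of $A^a$, we find

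$$
c_\ell-c_\ell^\Sigma=\frac1{\ell^3}\int_\Sigma\Lambda(y/\ell)^{\mathsf T}\mathcal R^a\,d\Sigma_a+\sum_\pm\int_\pm\big(\partial_a\Lambda^\ell_\pm\cdot\mathcal R^a+\Lambda^\ell_\pm\cdot\mathcal G\big)\,d^4y,
$$

where $\int_\pm$ extends above and below the slice. As $|\Lambda^\ell_\pm|\le C\ell^{-3}$ and $|\partial\Lambda^\ell_\pm|\le C\ell^{-4}$, the bound (8) follows.

Finally, $|Z(y)|\le C(|U(y)-U(0)|+|y|)$, because the transported tetrad and the reference frame are related by a Lorentz transformation that varies by $O(|y|)$. We raise Eq. (8) to the power $q$, apply Jensen's inequality to the two local means, and average over $x$. The slice term is bounded by $C[M_{2q}(C\ell)+\ell^{2q}]$ by the definition of $M_{2q}$. The spacetime term obeys the same bound by the Lemma in Appendix A. This proves the second inequality in (9), and the first is Minkowski's inequality. ∎

Suppose that $S_q\asymp\ell^{\zeta_q}$ and $M_{2q}=O(\ell^{\zeta_{2q}})$, with $\zeta_q<\zeta_{2q}\le2q$. Then, on every slicing,

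$$
S_q^\Sigma(\ell)/S_q(\ell)=1+O\big(\ell^{(\zeta_{2q}-\zeta_q)/q}\big). \tag{11}
$$

For Kolmogorov scaling, $\zeta_q=q/3$, the error is $O(\ell^{1/3})$ at every order. Intermittency is allowed as long as the exponents have not saturated.

The middle term of Eq. (9) also bounds the $q$-Wasserstein distance between the probability distributions of $c_\ell$ and $c^\Sigma_\ell$, so whole distributions are recovered. Appendix C shows that the order of the bound cannot be improved.

### 3.3 Evaluation on a snapshot

A convenient choice is to measure a spatial profile $\boldsymbol\phi(\mathbf y)\in\mathbb R^8$, smooth and compactly supported, in the rest frame of the fluid. We set

$$
\Lambda(y^0,\cdot)=\mathsf G(y^0)(A^0)^{-1}\boldsymbol\phi . \tag{12}
$$

By the group property of $\mathsf G$, this is the kernel of the probe $\psi=\vartheta(y^0)A^0\Lambda$ for any bump function $\vartheta$ with unit integral. If the slice is tangent to the rest space of the fluid at $x$, Eq. (7) reduces to $\ell^{-3}\int\boldsymbol\phi(\mathbf y/\ell)\cdot Z\,d^3y+O(\ell)$. On any other slice, it supplies the required correction.

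In practice no geodesic needs to be integrated. One may take $y^a$ to be the tetrad components of the coordinate displacement, compute $Z$ from the frame components boosted to the rest frame at $x$, and use $d\Sigma_a=-n_a\sqrt\gamma\,d^3x$ with coefficients evaluated at $x$. Each replacement changes $c_\ell^\Sigma$ by $O(\ell)$, which is small compared with a turbulent increment of order $\ell^{1/3}$.

## 4 Comparative measurements on different slicings

We now determine what the proper structure function measures. We consider flows for which, on one slicing and for some $0<\zeta<2$,

$$
M_2(\ell)=O(\ell^\zeta),\qquad M_4(\ell)=o(\ell^\zeta)\qquad(\ell\to0). \tag{13}
$$

By Appendix A, these conditions then hold on all slicings. They are satisfied by Kolmogorov scaling, with $\zeta=2/3$. For $\zeta<1$ they also allow isolated shocks, which contribute $O(\ell)$ to both functions.

To avoid assuming an exact power law, we define the amplitude of a function $F(\ell)$ by a logarithmic average along a sequence $\varepsilon_j\to0$,

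$$
\mathcal A[F]:=\lim_{j\to\infty}\frac1{|\ln\varepsilon_j|}\int_{\varepsilon_j}^{\ell_0}\frac{F(\ell)}{\ell^\zeta}\,\frac{d\ell}\ell . \tag{14}
$$

The value of the small scale $\ell_0$ is immaterial. If $F\sim F_0\ell^\zeta$, then $\mathcal A[F]=F_0$ for every sequence.

Let $f$ be a smooth function of $\rho$, $p$ and $b^2$, such as the density itself, and write its increment as $a\cdot Z+O(|Z|^2)$. In the comoving tetrad, write $n^a=W(1,\mathbf V)$, so that $W=-n_\mu u^\mu$. A wave with covector $\kappa_a=(-\lambda,\boldsymbol\omega)$ has unit wavenumber in the fluid frame. On the slice it has wavenumber $\mathcal D$, where

$$
\mathcal D^2:=(g^{\mu\nu}+n^\mu n^\nu)\kappa_\mu\kappa_\nu=1-\lambda^2+W^2(\lambda-\mathbf V\cdot\boldsymbol\omega)^2 . \tag{15}
$$

**Theorem 2.** *Assume (13). There are a sequence $\varepsilon_j$ and a finite non-negative measure $\nu$, both independent of the slicing, with the following properties. The measure is carried by the set of $(x,U,\boldsymbol\omega,\lambda)$ such that $\lambda$ is a characteristic speed of the state $U$ in the direction $\boldsymbol\omega$.*

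*(i) On every slicing, the proper structure function of $f$ has amplitude*

$$
\mathcal A[S^\Sigma_{2,\mathcal P}]=\int\mathcal D^\zeta\,d\nu . \tag{16}
$$

*(ii) Use the kernel (12) with $\boldsymbol\phi=a\,\phi(|\mathbf y|)$, where $\phi\ne0$ has zero integral over $\mathbb R^3$. Then, on every slicing,*

$$
\mathcal A[S_2^\Sigma]=N_\phi\,\mathcal A_0,\qquad\mathcal A_0:=\int d\nu, \tag{17}
$$

*where $N_\phi:=-\tfrac12\iint\phi(|\mathbf y|)\phi(|\mathbf y'|)\,|\mathbf y-\mathbf y'|^\zeta\,d^3y\,d^3y'>0$.*

*(iii) For $f=p/\rho^\Gamma$, the measure is carried by $\lambda=0$.*

The proof is given in Appendix B. Since $\mathcal D=1$ when $\mathbf V=0$, the number $\mathcal A_0$ is the amplitude in the frame of the plasma. Equation (17) recovers it from snapshots without bias, while the proper structure function overweights or underweights each wave by $\mathcal D^\zeta$. For an exact power law, the PSD of M25 is proportional to the amplitude (16) and carries the same bias.

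Equation (16) is a relativistic counterpart of the Doppler formulae that generalise Taylor's (1938) hypothesis (Fredricks & Coroniti 1976). There, the spectrum and its dispersion relation are inputs. Here, both follow from the nonlinear equations.

Three consequences can be drawn when $\mathcal A_0>0$.

First, let $c_*<1$ and $W_*$ be the largest characteristic speed and relative Lorentz factor on the support of $\nu$, and let $V_*=(1-W_*^{-2})^{1/2}$. Equation (15) gives $1-\lambda^2\le\mathcal D^2\le W^2(1+|\lambda|V)^2$, and hence

$$
(1-c_*^2)^{\zeta/2}\le\frac{\mathcal A[S^\Sigma_{2,\mathcal P}]}{\mathcal A_0}\le\big[W_*(1+c_*V_*)\big]^\zeta . \tag{18}
$$

Second, *the proper amplitude of every such flow is unbounded over slicings*, provided the zone is small enough to carry four solutions $\mathfrak u_A$ of the eikonal equation with independent gradients. To see this, orient the gradients like that of $t$ and slice by $\mathfrak u_A+\epsilon t$. The squared norm of its gradient is $O(\epsilon)$, so that

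$$
\mathcal D\ge|\kappa\cdot n|\ge C^{-1}\epsilon^{-1/2}\big(|\kappa\cdot\nabla\mathfrak u_A|-C\epsilon\big).
$$

For at least one $A$, $\kappa\cdot\nabla\mathfrak u_A\ne0$ on a set of positive measure. By Fatou's lemma, the integral (16) diverges as $\epsilon\to0$.

Third, the proof of Eq. (16) applies to any smooth metric on the slices, including a flat coordinate metric $\delta_{ij}$. For a common weight, the ratio of coordinate to proper amplitudes is therefore a weighted mean of

$$
\big(\delta^{ij}\kappa_i\kappa_j/\gamma^{ij}\kappa_i\kappa_j\big)^{\zeta/2}.
$$

This contains no derivative of the metric. It equals one on the flat Painlevé–Gullstrand slices of a Schwarzschild BH, even at the horizon. At small scales, a difference between coordinate and proper amplitudes thus measures the choice of coordinates. In the covariant formula, curvature contributes only the term $\ell^2$ in Eq. (8).

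As an illustration, take three-dimensional fluctuations that are advected ($\lambda=0$) and isotropic in the fluid frame, in a zone where $W$ is nearly constant. Equation (16) becomes

$$
\frac{\mathcal A[S^\Sigma_{2,\mathcal P}]}{\mathcal A_0}=\int_0^1\big[1+(W^2-1)\mu^2\big]^{\zeta/2}d\mu={}_2F_1\Big(-\frac\zeta2,\frac12;\frac32;1-W^2\Big). \tag{19}
$$

Table 1 evaluates this expression using $W=\alpha u^t$. For the spin $a_*=0.9375$ adopted in M25, the innermost stable circular orbit (ISCO) has $r=2.044\,M$ and $u^t=3.167$ (Bardeen, Press & Teukolsky 1972). The lapse there is $0.711$ on Kerr–Schild slices and $0.405$ on Boyer–Lindquist slices.

**Table 1.** Bias (19) of the proper amplitude for $\zeta=2/3$. Free fall is radial and from rest at infinity. The corresponding ratio for the estimator (17) is 1 in every row.

| Flow | Slicing | $W$ | Bias |
|---|---|---|---|
| Kerr, ISCO | Kerr–Schild | 2.25 | 1.29 |
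| Kerr, ISCO | Boyer–Lindquist | 1.28 | 1.06 |
| Schwarzschild, free fall | Painlevé–Gullstrand | 1 | 1 |
| Schwarzschild, free fall at $r=2M$ | Kerr–Schild | 1.06 | 1.01 |
| Schwarzschild, free fall, $r\to2M$ | Schwarzschild | $(1-2M/r)^{-1/2}$ | $\sim\frac35(1-2M/r)^{-1/3}$ |
| Jet in flat spacetime | Laboratory | 10 | 2.9 |

Proper lengths on Kerr–Schild slices are thus accurate for plunging gas, but not for orbiting gas. The last row shows that the bias does not disappear far from the BH.

## 5 Conclusions

We have constructed four-dimensional structure functions and PSDs for GRMHD turbulence, and proved that they can be measured from snapshots on any slicing. This extends the framework of M25 from spatial to spacetime covariance, from scalars to all the plasma fields, and from second order to all orders, with an error bound of optimal order. We have also found the exact law by which the proper structure function depends on the slicing. Its inertial-range amplitude carries a Doppler bias, which the new estimator removes.

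The results concern the ideal equations, an ideal gas and states bounded away from vacuum. The constant in Theorem 1 has not been optimised, and Theorem 2 is a statement about the limit of small scales. When shocks dominate a given order, as they do once the exponents saturate, the remainder can be as large as the signal. We have not reanalysed the simulations of M25, and the accuracy reached over their finite inertial range remains to be tested numerically.

## Appendix A: Increments in space and in time

The following estimate adapts to GRMHD the argument by which Isett (2013) and Drivas & Eyink (2018) derive regularity in time from regularity in space. In any chart, let

$$
\Delta_q(\ell):=\sup_{|h|\le\ell}\|U(\cdot+h)-U\|_q,
$$

where $h$ is a spacetime displacement. In each inequality, the right-hand side is computed on a slightly larger region than the left-hand side.

**Lemma.** *For every slicing, $q\ge1$ and small $\ell$,*

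$$
M_q(\ell)\le C\Delta_q(C\ell)^q,\qquad\Delta_q(\ell)^q\le C\,[M_q(C\ell)+\ell^q]. \tag{A1}
$$

*Proof.* Let $o_r(x)$ be the $L^q$ mean of $|U(z)-U(x)|$ over $|z-x|\le r$, so that $\|o_r\|_q\le\Delta_q(r)$. If $|x_1-x_2|\le r$, comparing both values with the mean of $U$ over the ball of radius $r$ around $x_1$ gives

$$
|U(x_1)-U(x_2)|\le C\,[o_{2r}(x_1)+o_{2r}(x_2)]. \tag{A2}
$$

Hence $\|U\circ\Phi-U\|_q\le C\Delta_q(2r)$ for any diffeomorphism $\Phi$ that moves points by at most $r$ and has Jacobian bounded below. This shows that $\Delta_q$ is independent of the chart up to constants. Applied to $x\mapsto x_{\ell e}$, with $e$ having constant components in a smooth triad, it gives the first inequality.

For the second, use local coordinates adapted to the slicing. Applying (A2) within each slice, and writing means over balls in geodesic polar coordinates, bounds spatial increments of size $\ell$ in $L^q$ by $Cm$, where $m:=M_q(C\ell)^{1/q}+\ell$.

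Equations (1) take the form $\partial_tQ+\partial_iH^i=J$, with $Q$, $H^i$ and $J$ smooth functions of $(x,U)$. Let $Q_\ell$ be a spatial mollification of $Q$ at scale $\ell$. The gradient of the mollifier has zero integral, so

$$
\|Q-Q_\ell\|_q\le Cm,\qquad\|\partial_tQ_\ell\|_q\le Cm/\ell .
$$

Thus increments of $Q$ over times up to $\ell$ are also bounded by $Cm$.

It remains to pass from $Q$ to $U$. For an ideal gas with $1<\Gamma\le2$, the conserved variables of relativistic MHD determine uniquely a state with $\rho,p>0$ and subluminal velocity (Wu & Tang 2017, Sec. 2.1). So $U\mapsto Q$ is injective at each $x$.

Its derivative is injective too. If a variation $Z$ leaves the normal fluxes unchanged, multiplication by $\mathsf L$ gives $n_aA^aZ=0$, and $n_aA^a$ is definite because $|\lambda_m|<1$. By compactness, the inverse map is Lipschitz on the image of $\mathcal K$, uniformly in $x$. Time increments of $U$ are therefore bounded by $Cm$. ∎

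## Appendix B: Derivation of the Doppler law

The measure $\nu$ is a variant of the H-measures of Tartar (1990) and Gérard (1991), and Step 3 is an analogue of their localisation principle. Since the coefficients here depend on a possibly discontinuous solution, we construct the measure directly. By (13) and (A1),

$$
\Delta_2^2=O(\ell^\zeta),\qquad\Delta_4^4=o(\ell^\zeta).
$$

Below, "negligible" means $o(\ell^{\zeta/2})$ in $L^2$. Such terms, which include those of order $\ell$, do not affect amplitudes.

**Step 1: construction of the measure.** Fix one chart. For a continuous function $g(x,U)$ on $\operatorname{supp}\Theta\times\mathcal K$ and $h\in\mathbb R^4$, define

$$
D_g(h):=\mathcal A\big[\langle g(x,U(x))\,|f(x+\ell h)-f(x)|^2\rangle\big].
$$

Before the limit is taken, these averages are linear in $g$ and bounded by $C\|g\|_\infty|h|^\zeta$. For $g\ge0$, the triangle inequality shows that their square roots are uniformly Hölder continuous in $h$, with exponent $\zeta/2$. A diagonal argument over countable dense sets of $g$ and $h$ gives one sequence $\varepsilon_j$ along which all the limits exist.

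Rescaling $h$ only shifts $\ln\ell$ by a constant. Hence $D_g$ is continuous and homogeneous of degree $\zeta$.

We next claim that

$$
\mathcal A\big[\langle g\,|f(x+\ell h)-f(x+\ell h')|^2\rangle\big]=D_g(h-h'). \tag{B1}
$$

For Lipschitz $g$, shifting $x$ by $\ell h'$ changes the weight $g\Theta\sqrt{-g}$ by at most $C(\ell+|\delta U|)$. By the Cauchy–Schwarz inequality, the resulting error is at most $C(\ell\Delta_2^2+\Delta_2\Delta_4^2)=o(\ell^\zeta)$. Continuous $g$ follow by uniform approximation.

In particular, $D_g$ is even. For real numbers $f_i$ and $\beta_i$ with $\sum_i\beta_i=0$, we have

$$
\Big|\sum_i\beta_if_i\Big|^2=-\frac12\sum_{i,k}\beta_i\beta_k|f_i-f_k|^2 . \tag{B2}
$$

Together with (B1), this shows that $D_g$ is conditionally negative definite for $g\ge0$. By Schoenberg's theorem (see Berg, Christensen & Ressel 1984), $e^{-D_g}$ is a characteristic function. By homogeneity it is that of a symmetric $\zeta$-stable law.

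For $0<\zeta<2$, the exponent of such a law has the form $\int_{S^3}|\kappa\cdot h|^\zeta d\tilde\nu_g(\kappa)$ for a unique even finite measure $\tilde\nu_g$ (Samorodnitsky & Taqqu 1994, Theorem 2.4.3). Uniqueness makes $g\mapsto\tilde\nu_g$ linear and positive. A positive bilinear form on the continuous functions of two compact metric spaces is represented by a measure on their product. We thus obtain a finite measure $\tilde\nu$ on the triples $(x,U,\kappa)$ with

$$
D_g(h)=\int g(x,U)\,|\kappa\cdot h|^\zeta\,d\tilde\nu . \tag{B3}
$$

**Step 2: the proper structure function.** Let $E_i(x)$ be a smooth orthonormal triad tangent to the slices. Then $x_{\ell e}=x+\ell e^iE_i(x)+O(\ell^2)$.

Take a partition of unity $\{g_\beta\}$ with bounded overlap and supports of diameter at most $\delta$, containing points $x_\beta$. On each support, replace $x_{\ell e}$ by $x+\ell e^iE_i(x_\beta)$. For $\ell\le\delta$ the end point moves by at most $C\delta\ell$. By (A2) and the bounded overlap, the increment changes by $O[(\delta\ell)^{\zeta/2}]$ in $L^2$.

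We apply (B3) with $g=g_\beta$, sum over $\beta$, average over $e$ and let $\delta\to0$. The mean of $|\mathbf k\cdot e|^\zeta$ over the unit sphere is $|\mathbf k|^\zeta/(1+\zeta)$, so

$$
\mathcal A[S^\Sigma_{2,\mathcal P}]=\frac1{1+\zeta}\int(\gamma^{\mu\nu}\kappa_\mu\kappa_\nu)^{\zeta/2}\,d\tilde\nu . \tag{B4}
$$

This step uses only that the metric on the slices is smooth and positive definite.

**Step 3: the support of the measure.** Choose the comoving tetrad to be the pure boost of the reference frame, so that it depends continuously on $(x,U)$. Consider a probe $\psi=a\psi_0$, where $\psi_0$ is a real scalar function with zero integral.

In Eq. (4), replacing $a\cdot Z$ by the increment of $f$ costs $O(\Delta_4^2+\ell^2)$ in $L^2$. Replacing the normal coordinates by the tetrad components of the coordinate displacement costs $O(\ell)$. Both errors are negligible.

We now use the integral form of (B2). For each pair of displacements, the product of the two probe values is a continuous weight $g(x,U)$, to which (B1) and (B3) apply. Dominated convergence gives

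$$
\begin{aligned}
\mathcal A[S_2]&=-\frac12\int d\tilde\nu\iint\psi_0(y)\psi_0(y')\,|\kappa\cdot(y-y')|^\zeta\,d^4y\,d^4y'\\
&=C_\zeta\int d\tilde\nu\int_0^\infty|\hat\psi_0(k\kappa)|^2\,\frac{dk}{k^{1+\zeta}} .
\end{aligned} \tag{B5}
$$

The second line uses $|z|^\zeta=2C_\zeta\int_0^\infty(1-\cos kz)\,k^{-1-\zeta}dk$, with $C_\zeta>0$. By Eq. (9) with $q=2$, the difference $c_\ell-c^\Sigma_\ell$ is negligible. Hence (B5) is also the amplitude of $S^\Sigma_2$.

Let $P(\kappa):=\det(\kappa_aA^a)$, and take $\psi_0=P(\partial)\phi_0$ for a bump function $\phi_0$ with non-zero integral. Then $\hat\psi_0$ vanishes at every $\kappa_m$, so that $\Lambda=0$ by Eq. (6) and $S^\Sigma_2=0$. Equation (B5) forces $P(\kappa)=0$ for $\tilde\nu$-almost every point.

Since $A^0$ is invertible, this means that $\kappa_a=k(-\lambda,\boldsymbol\omega)$, with $\lambda$ a characteristic speed and $k$ bounded above and away from zero. We define

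$$
d\nu:=\frac{k^\zeta}{1+\zeta}\,d\tilde\nu .
$$

Equation (B4) then becomes Eq. (16), which proves (i).

For $f=p/\rho^\Gamma$, the vector $a$ has only an $s$ component. By the first row of Eq. (5), $r_m\cdot a=0$ whenever $\lambda_m\ne0$. The choice $\psi_0=\partial_0\phi_0$ therefore gives $\Lambda=0$, and (B5) forces $\lambda=0$. This proves (iii).

**Step 4: the new estimator.** Take $\psi_0=\tau^{-1}\vartheta(y^0/\tau)\,\phi(|\mathbf y|)$, with $\vartheta$ a bump function of unit integral. As $\tau\to0$, the kernel of this probe converges locally uniformly to the kernel (12), with support in a fixed cone. The two estimators therefore differ in $L^2$ by at most $\epsilon(\tau)\ell^{\zeta/2}$, where $\epsilon(\tau)\to0$.

Letting $\tau\to0$ in (B5), we obtain for the kernel (12)

$$
\mathcal A[S^\Sigma_2]=-\frac{1+\zeta}2\int d\nu\iint\phi(|\mathbf y|)\phi(|\mathbf y'|)\,|\boldsymbol\omega\cdot(\mathbf y-\mathbf y')|^\zeta\,d^3y\,d^3y' .
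$$

The inner integral is independent of $\boldsymbol\omega$ because $\phi$ is radial. Replacing it by its average over $\boldsymbol\omega$ gives Eq. (17). Its Fourier form, as in (B5), shows that $N_\phi>0$. ∎

## Appendix C: Validation on exact solutions

*A rough advected field.* In Minkowski spacetime, a fluid at rest with uniform $p$ and $\mathbf B$ solves Eqs. (1) for any bounded positive density $\rho(z)$. Take

$$
\rho=\rho_0+\rho_1\sum_{j\ge0}2^{-j\zeta/2}\cos(2^jz),
$$

with $\rho_1/\rho_0$ small. This function is Hölder continuous with exponent $\zeta/2$, so (13) holds.

On the slices $t-Vz=\text{const}$, the proper distance along $z$ is $\Delta z/W$. The proper structure function at separation $\ell$ therefore equals the rest-frame one at $W\ell$. Its amplitude is multiplied by $W^\zeta$, in agreement with Eq. (16), although the curvature vanishes.

In Eq. (7), by contrast, only $s=\delta\rho$ is non-zero, and the $s$ component of the kernel (12) is independent of time. Hence $c^\Sigma_\ell=\ell^{-3}\int\phi(|\mathbf y|/\ell)\,\delta\rho\,d^3y$, which is exactly the same on every slicing.

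*A shock.* Consider an unmagnetised planar shock in Minkowski spacetime (Taub 1948), with normal covector $\kappa_a$. For an upstream point $x$, the increment $Z$ vanishes on the near side of the plane $\kappa\cdot y=d$ and equals a constant $Z_+\ne0$ beyond it. The shock is supersonic relative to the upstream gas, so $\kappa_aA^a$ is invertible.

For the probe $\psi=A^a\partial_a\boldsymbol\varphi$, with $\boldsymbol\varphi$ smooth and compactly supported, we have $\Lambda_\pm=-\boldsymbol\varphi$ and hence $c^\Sigma_\ell=0$. On the other hand,

$$
c_\ell=-\int\boldsymbol\varphi^{\mathsf T}\kappa_aA^aZ_+\,\delta(\kappa\cdot y-d/\ell)\,d^4y .
$$

For a suitable $\boldsymbol\varphi$, this is of order one in a layer of thickness proportional to $\ell$. Since $M_{2q}\asymp\ell$, all three expressions in Eq. (9) are of order $\ell^{1/q}$. The order of the bound is therefore attained.
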